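\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{thmintro}{Theorem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\bar{\partial}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}

\title{Harmonic forms and the Fr\"olicher spectral sequence
of complex parallelisable manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give short proofs of two theorems of Kasuya and Stelzig on compact
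quotients $\Gamma\backslash G$ of complex Lie groups: the quotient is a
page-$1$-$\del\delbar$-manifold if $G$ is solvable, while for semisimple $G$ one
has $E_2=E_\infty$ and the cohomology of $\Gamma$ decides purity. Neither proof
requires a computation of Dolbeault cohomology. Together they also yield
$E_2=E_\infty$ for every $G$, as conjectured by the same authors.
\end{abstract}

\section{Introduction}

Throughout, $\Gamma$ is a discrete cocompact subgroup of a connected complex Lie
group $G$, and $X=\Gamma\backslash G$. By a theorem of Wang \cite{Wang}, these
quotients are exactly the connected compact complex parallelisable manifolds.

\medskip
A compact complex manifold is called page-$1$-$\del\delbar$ if its Fr\"olicher
spectral sequence satisfies $E_2=E_\infty$ and its de Rham cohomology is pure.
For nilpotent $G$, Popovici, Stelzig and Ugarte \cite{PSU} deduced this property
from Sakane's theorem \cite{Sakane} that invariant forms compute the Dolbeault
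cohomology. For solvable $G$, degeneration is due to Kasuya \cite{KasuyaFSS} and
purity to Kasuya and Stelzig.

\begin{thmintro}[{\cite[Theorem 1]{KS}}]\label{thm: solv}
For solvable $G$, the manifold $X$ is page-$1$-$\del\delbar$.
\end{thmintro}

The proof in \cite{KS} starts from the finite-dimensional models for the Dolbeault
cohomology of solvmanifolds constructed in \cite{KasuyaMRL,AK}. It splits the
model into tensor products of weight spaces, and transfers the result to $X$ by a
comparison theorem for double complexes \cite{Stelzig}. We show directly that a
$\delbar$-harmonic form which survives to $E_2$ is closed. This follows from a
commutator identity and a rescaling of the metric. The tools are Lie's theorem,
Poincar\'e duality and the theorems of Hodge, Sobolev and Rellich. Neither Sakane's
theorem nor any structure theory of lattices is needed.

\medskip
For semisimple $G$, let $K$ be a maximal compact subgroup and let
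$\fk\subseteq\fg$ be the real Lie algebras of $K\subseteq G$.

\begin{thmintro}[{\cite[Theorem 2 and Section 4]{KS}}]\label{thm: semsim}
For semisimple $G$, the following hold.
\begin{enumerate}
\item $E_\infty^{p,q}(X)=E_2^{p,q}(X)\cong H^p_{dR}(K,\C)\otimes H^q(\Gamma,\C)$
for all $p,q$.
\item The manifold $X$ is page-$1$-$\del\delbar$ exactly when
$H^k(\fg,\fk,\C)\cong H^k(\Gamma,\C)$ in all degrees $k$.
\end{enumerate}
\end{thmintro}

Both proofs in \cite{KS} rest on Akhiezer's theorem \cite{Akhiezer} that
$H^{0,q}_{\delbar}(X)$ is the trivial $G$-module $H^q(\Gamma,\C)$. We remove this
input. By Whitehead's vanishing theorem, only the invariant part of
$H^{0,q}_{\delbar}(X)$ contributes to $E_2$, and this part is found by averaging
over $K$.

\medskip
In the last section, which is not needed for Theorems \ref{thm: solv} and
\ref{thm: semsim}, we combine the two arguments to prove the conjecture stated in
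the introduction of \cite{KS}. We know of no earlier proof.

\begin{thmintro}\label{thm: general}
Every compact complex parallelisable manifold satisfies $E_2=E_\infty$.
\end{thmintro}

Several ideas are borrowed. The rescaling is the one behind Gromov's almost flat
metrics on nilmanifolds \cite{Gromov}. That harmonic forms on a collapsing manifold
are governed by forms invariant in the nilpotent directions is familiar from work
of Lott \cite{Lott}. Laplacians were used to prove theorems of Nomizu type in
\cite{RTW}, and degeneration criteria in \cite{Popovici}. The comparison of basic
forms with $(0,q)$-forms in Lemma \ref{lem: basic} comes from the second proof in
\cite[Section 4]{KS}. The duality argument in Lemma \ref{lem: criterion} is also
known, see \cite[Section 2.1]{PSU}. We prove both lemmas in full. The variant in
\cite{KS} for solvmanifolds of splitting type, where $G$ is not a complex group, is
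not treated here.

\section{Preliminaries}

\subsection{Page-$1$-$\partial\bar\partial$-Manifolds}

In this subsection, $X$ may be any compact complex manifold, of dimension $n$. Let
$A_X$ be its double complex of smooth complex-valued forms. The filtration
$F^p=\bigoplus_{r\geq p}A_X^{r,\bullet}$ gives the Fr\"olicher spectral sequence
$E_r=E_r(X)$, with $E_1^{p,q}=H^{p,q}_{\delbar}(X)$ and
$E_\infty^{p,q}=\operatorname{gr}_F^pH_{dR}^{p+q}(X,\C)$. Write
$H^{p,q}\subseteq H_{dR}^{p+q}(X,\C)$ for the space of classes of closed
$(p,q)$-forms.

\begin{definition}[\cite{PSU}]
$X$ is page-$1$-$\del\delbar$ if $E_2=E_\infty$ and
$H^k_{dR}(X,\C)=\bigoplus_{p+q=k}H^{p,q}$ for all $k$.
\end{definition}

A \emph{closed representative} of a class in $E_2^{p,q}$ is a $d$-closed
$(p+q)$-form in $F^p$ whose $(p,q)$-component represents the class. By the
construction of the spectral sequence, $E_2=E_\infty$ if and only if every class
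has a closed representative.

\begin{lem}\label{lem: criterion}
If, for all $p,q$, every class in $E_2^{p,q}$ has a closed representative of type
$(p,q)$, then $X$ is page-$1$-$\del\delbar$. If $X$ is page-$1$-$\del\delbar$, then
$\dim E_2^{p,q}=\dim E_2^{q,p}$.
\end{lem}

\begin{proof}
Under the first hypothesis, $E_2=E_\infty$ and every map
$H^{p,q}\to E_\infty^{p,q}$ is onto. So under either hypothesis, $E_2=E_\infty$ and
the $H^{p,q}$ span the de Rham cohomology. A class in
$H^{p,q}\cap F^{p+1}H_{dR}^{p+q}$ pairs to zero with every $H^{n-a,n-b}$,
$a+b=p+q$: for $a\neq p$ because it lies in $H^{p,q}$, and for $a=p$ because it
lies in $F^{p+1}$. By Poincar\'e duality it vanishes. Hence the sum of the
$H^{p,q}$ is direct, and the maps $H^{p,q}\to E_\infty^{p,q}$ are injective.
Comparing total dimensions, they are bijective. Finally,
$\overline{H^{p,q}}=H^{q,p}$.
\end{proof}

\subsection{Complex Lie Groups and Lattices}

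We return to $X=\Gamma\backslash G$. Let $\fg$ be the real Lie algebra of
left-invariant vector fields on $G$. They descend to $X$, where they generate the
right action of $G$. As $G$ is a complex group,
\[
\fg_\C=\fg_{1,0}\oplus\fg_{0,1}\qquad\text{with}\qquad[\fg_{1,0},\fg_{0,1}]=0.
\]
Thus the left-invariant forms are the tensor product
$\Lambda=\Lambda^+\otimes\Lambda^-$ of the Chevalley--Eilenberg complexes
$(\Lambda^+,\del_0)$ of $\fg_{1,0}$ and $(\Lambda^-,\delbar_0)$ of $\fg_{0,1}$. We
have $A_X=\Lambda\otimes\cC^\infty(X)$, and we let operators on either factor act
on $A_X$. In particular, for $Z\in\fg_\C$ the form $Z\alpha$ is obtained by
differentiating the coefficients of $\alpha$.

Fix a left-invariant volume form. A right translation multiplies it by a constant,
which is $1$ because $X$ has finite volume. So $G$ acts unitarily on $L^2(X)$. For
$Z\in\fg_{1,0}$ we get $Z^*=-\bar Z$ and, since $Z$ and $\bar Z$ commute,
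\begin{equation}\label{eq: normal}
\|Zf\|=\|\bar Zf\|\qquad\text{for }f\in\cC^\infty(X).
\end{equation}

A \emph{frame} is a basis $Z_1,\dots,Z_n$ of $\fg_{1,0}$. Let $x_1,\dots,x_n$ be
the dual basis, and let $e_j$ and $\bar e_j$ denote exterior multiplication by
$x_j$ and $\bar x_j$. Declare the monomials $x_I\wedge\bar x_J$ orthonormal. Up to
a constant factor, the resulting inner product on $A_X$ is that of a Hermitian
metric, and
\begin{equation}\label{eq: operators}
\del=\del_0+\sum_je_jZ_j,\qquad
\delbar=\delbar_0+\sum_j\bar e_j\bar Z_j,\qquad
\delbar^*=\delbar_0^*-\sum_j\bar e_j^*Z_j.
\end{equation}
A form $\alpha$ is \emph{harmonic} for the frame if
$\delbar\alpha=\delbar^*\alpha=0$. By Hodge's theorem, Dolbeault cohomology is
finite-dimensional and each class contains exactly one harmonic form.

\section{Solvable Case}

The following lemma and proposition hold for every $G$ and every frame.

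\begin{lem}\label{lem: identities}\mbox{}
\begin{enumerate}
\item $\del\delbar^*+\delbar^*\del=-\sum_{i,j}e_i\bar e_j^*\,[Z_i,Z_j]$.
\item Harmonic forms satisfy $\sum_j\|Z_j\alpha\|^2\leq C\|\alpha\|^2$, where $C$
depends only on $n$ and on a bound for the structure constants of the frame.
\end{enumerate}
\end{lem}

\begin{proof}
The odd operators $\del_0,e_i$ anticommute with the odd operators
$\delbar_0^*,\bar e_j^*$, since they act on different factors of
$\Lambda^+\otimes\Lambda^-$. So 1 follows from \eqref{eq: operators}.

Put $D=\sum_j\bar e_j\bar Z_j$. From $[\bar Z_i,Z_j]=0$ and
$\bar e_i\bar e_j^*+\bar e_j^*\bar e_i=\delta_{ij}$ we obtain
$D^*D+DD^*=\sum_jZ_j^*Z_j$. If $\alpha$ is harmonic, then
$D\alpha=-\delbar_0\alpha$ and $D^*\alpha=-\delbar_0^*\alpha$, so
\[
\sum_j\|Z_j\alpha\|^2=\|\delbar_0\alpha\|^2+\|\delbar_0^*\alpha\|^2 .
\]
This gives 2, because the matrix of $\delbar_0$ in the monomial basis depends
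linearly on the conjugates of the structure constants.
\end{proof}

\begin{prop}\label{prop: invariance}
Let $\fn\subseteq\fg_{1,0}$ be a nilpotent ideal. Then $Z\alpha=0$ for every
$Z\in\fn$ and every harmonic form $\alpha$.
\end{prop}

\begin{proof}
Let $N\subseteq G$ be the connected subgroup, closed or not, with Lie algebra
$\{Z+\bar Z\mid Z\in\fn\}$. Let $P$ be the orthogonal projection of $L^2(X)$ onto
the $N$-invariant functions. We must show that $\alpha=P\alpha$.

Since $N$ is normal, $P$ commutes with the action of $G$. So for smooth $f$, each
iterated derivative of $Pf$ along $\fg$ exists in $L^2$ and is the projection of
the same derivative of $f$. By Sobolev's lemma, $Pf$ is smooth. By
\eqref{eq: operators}, $P$ commutes with $\delbar$, and with the operator
$\delbar^*$ of \emph{every} frame.

Suppose that the harmonic form $\alpha-P\alpha$ is nonzero. Its Dolbeault class $c$
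satisfies $c\neq0$ and $Pc=0$. For any frame, the harmonic representative $\beta$
of $c$ is then nonzero, and $P\beta=0$ because $P\beta$ is harmonic and exact.

We now vary the frame. Put $\fn_0=\fg_{1,0}$, $\fn_1=\fn$ and
$\fn_{a+1}=[\fn,\fn_a]$ for $a\geq1$. Then $[\fn_a,\fn_b]\subseteq\fn_{a+b}$ for all
$a,b\geq0$, and $\fn_a=0$ for large $a$. Choose a frame $(Y_j)$ and integers
$w_j\geq0$ such that each $\fn_a$ is spanned by the $Y_j$ with $w_j\geq a$. Its
structure constants $c_{ij}^k$ vanish unless $w_k\geq w_i+w_j$. Hence the structure
constants $t^{w_i+w_j-w_k}c_{ij}^k$ of the frames $(t^{w_j}Y_j)$, $t\geq1$, are
uniformly bounded.

Apply Lemma \ref{lem: identities}.2 to the harmonic representative of $c$ for the
frame $(t^{w_j}Y_j)$. Both sides of the inequality are sums over the coefficients
of this form, so some nonzero coefficient satisfies the inequality on its own.
Normalising it, we obtain $f_t\in\cC^\infty(X)$ with
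\[
\|f_t\|=1,\qquad Pf_t=0,\qquad\sum_jt^{2w_j}\|Y_jf_t\|^2\leq C,
\]
where $C$ is independent of $t$. By \eqref{eq: normal}, the same bound holds for
the $\bar Y_j$. So all first derivatives of the $f_t$ are bounded in $L^2$. By
Rellich's theorem, $f_t$ converges in $L^2$ along a sequence $t\to\infty$ to some
$f$, with $\|f\|=1$ and $Pf=0$. But for $w_j\geq1$, the bound gives
$Y_jf=\bar Y_jf=0$ as distributions. Thus $f$ is $N$-invariant, and $f=Pf=0$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: solv}]
Represent a class in $E_2^{p,q}$ by a harmonic $(p,q)$-form $\alpha$. Then
$\del\alpha=\delbar\beta$ for some $\beta$. By Lie's theorem, the ideal
$[\fg_{1,0},\fg_{1,0}]$ is nilpotent, so $[Z_i,Z_j]\alpha=0$ by Proposition
\ref{prop: invariance}. Lemma \ref{lem: identities}.1 now gives
$\delbar^*\del\alpha=0$, whence
\[
\|\del\alpha\|^2=\langle\del\alpha,\delbar\beta\rangle
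=\langle\delbar^*\del\alpha,\beta\rangle=0.
\]
So $\alpha$ is a closed representative of type $(p,q)$, and Lemma
\ref{lem: criterion} applies.
\end{proof}

\begin{rem}
For nilpotent $G$, Proposition \ref{prop: invariance} with $\fn=\fg_{1,0}$ says that
harmonic forms have constant coefficients. This recovers Sakane's theorem.
\end{rem}

\section{Semisimple Case}

We begin with two observations valid for every $G$. By \eqref{eq: operators}, the
action of $\fg_{1,0}$ on $A_X^{0,\bullet}$ commutes with $\delbar$, and $\del$ is the
Chevalley--Eilenberg differential of this action. So $M^q:=H^{0,q}_{\delbar}(X)$ is
a finite-dimensional $\fg_{1,0}$-module, and
\begin{equation}\label{eq: E2}
E_1^{\bullet,q}=\Lambda^+\otimes M^q,\qquad E_2^{p,q}=H^p(\fg_{1,0},M^q).
\end{equation}
The group $G$ acts on $M^q$ by right translations, and does so smoothly because
harmonic projection is continuous. For $Z\in\fg_{1,0}$, Cartan's formula for the
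Lie derivative of a $(0,q)$-form reads
$L_{Z+\bar Z}=Z+\delbar\iota_{\bar Z}+\iota_{\bar Z}\delbar$. Therefore
\begin{equation}\label{eq: action}
Z+\bar Z\in\fg\quad\text{acts on $M^q$ as $Z$ does.}
\end{equation}

Now let $G$ be semisimple. Then $K$ is connected, $G/K$ is contractible, and $\fk$
is a real form of $\fg$, that is, the projection $\fk_\C\to\fg_{1,0}$ is bijective.
Call a form on $X$ \emph{basic} if it is $K$-invariant and is annihilated by
contraction with $\fk$. The complex $B$ of basic forms is the complex of
$\Gamma$-invariant forms on $G/K$, so $H^q(B)=H^q(\Gamma,\C)$, also when $\Gamma$
has torsion \cite[Ch.~VII, \S2]{BW}. By definition,
$H^q(B\cap\Lambda)=H^q(\fg,\fk,\C)$.

\begin{lem}\label{lem: basic}
Taking $(0,q)$-components induces isomorphisms
\[
H^q(\Gamma,\C)\cong(M^q)^{\fg_{1,0}}\qquad\text{and}\qquad
H^q(\fg,\fk,\C)\cong H^q(\Lambda^-).
\]
\end{lem}

\begin{proof}
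We have $\fg_\C=\fk_\C\oplus\fg_{0,1}$ as $K$-modules. So every $K$-invariant
$(0,q)$-form is the $(0,q)$-component of exactly one basic $q$-form, and $(B,d)$ is
isomorphic to $((A_X^{0,\bullet})^K,\delbar)$. By averaging over $K$, the latter
complex has cohomology $(M^q)^K$, which equals $(M^q)^{\fg_{1,0}}$ by
\eqref{eq: action}. The same argument applies to forms with constant coefficients.
There $\fg_{1,0}$ acts by zero, which gives the second isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: semsim}]
1. A finite-dimensional module over a complex semisimple Lie algebra is a direct
sum of simple modules (Weyl), and the nontrivial simple ones have zero cohomology
in all degrees (Whitehead); see \cite[Section 7.8]{Weibel}. Hence \eqref{eq: E2}
becomes
\begin{equation}\label{eq: product}
E_2^{p,q}=H^p(\Lambda^+)\otimes(M^q)^{\fg_{1,0}}.
\end{equation}
By Lemma \ref{lem: basic}, this space is spanned by classes with closed
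representatives $\omega\wedge\beta$, where $\omega\in\Lambda^+$ and $\beta\in B$ are
closed. So $E_2=E_\infty$. The stated formula follows from the same lemma and
$H^p(\Lambda^+)\cong H^p(\fk_\C)\cong H^p_{dR}(K,\C)$.

\medskip
2. The complexes $\Lambda^+$ and $\Lambda^-$ are conjugate. So \eqref{eq: product}
and Lemma \ref{lem: basic} give
\[
\dim E_2^{k,0}=\dim H^k(\fg,\fk,\C),\qquad\dim E_2^{0,k}=\dim H^k(\Gamma,\C).
\]
If $X$ is page-$1$-$\del\delbar$, these numbers agree by Lemma \ref{lem: criterion}.

Conversely, suppose that they agree for all $k$. The map
$H^q(\Lambda^-)\to(M^q)^{\fg_{1,0}}$ is injective, because integrating coefficients
over $X$ retracts the complex $A_X^{0,\bullet}$ onto $\Lambda^-$. By our assumption
it is bijective. Then \eqref{eq: product} is spanned by the classes of products of
closed forms $\omega\in\Lambda^+$ and $\eta\in\Lambda^-$ of degrees $p$ and $q$.
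These products are closed of type $(p,q)$, and Lemma \ref{lem: criterion} applies.
\end{proof}

\section{General Case}

Let $G$ be arbitrary and take a Levi decomposition $\fg_{1,0}=\fs\ltimes\fr$, with
$\fs$ semisimple and $\fr$ the radical. Identify the dual $\fr^\vee$ with the space
of invariant $(1,0)$-forms vanishing on $\fs$. We use two classical facts.
\begin{enumerate}
\item[(a)] The ideal $[\fg_{1,0},\fr]$ is nilpotent \cite[Ch.~II, \S7]{Jacobson}.
\item[(b)] For a finite-dimensional $\fg_{1,0}$-module $M$, the cup product gives
\[
H^\bullet(\fs)\otimes H^\bullet(\fr,M)^{\fs}\cong H^\bullet(\fg_{1,0},M)
\]
\cite[Theorems 12 and 13]{HS}. Explicitly, the right side is spanned by classes
$[\omega\wedge c]$, where $\omega\in\Lambda^+$ is closed and
$c\in\Lambda^p\fr^\vee\otimes M$ is an $\fs$-invariant cocycle of $\fr$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm: general}]
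Let $\fk\subseteq\fg$ consist of the fields $Z+\bar Z$ with $Z$ in a compact real
form of $\fs$. The corresponding connected subgroup $K$ is compact by Weyl's
theorem, and we define basic forms as before. Choose a frame that is orthonormal
for a $K$-invariant Hermitian product, and let $\cH^q$ be the space of harmonic
$(0,q)$-forms. It is stable under $K$. It is also stable under $\fr$: an element
$Z\in\fr$ commutes with $\delbar$, and
\[
[Z,\delbar^*]=-\sum_j\bar e_j^*\,[Z,Z_j]
\]
vanishes on $\cH^q$ by (a) and Proposition \ref{prop: invariance}. So the
isomorphism $\cH^q\cong M^q$ respects both $K$ and $\fr$.

By \eqref{eq: E2} and (b), it suffices to find a closed representative for the
class of an $\fs$-invariant cocycle $c\in\Lambda^p\fr^\vee\otimes M^q$, since we can
then multiply by $\omega$. By \eqref{eq: action}, $c$ is $K$-invariant. It therefore
corresponds to a $K$-invariant $\fr$-cocycle
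$\alpha\in\Lambda^p\fr^\vee\otimes\cH^q\subseteq A_X^{p,q}$. We have
$\delbar\alpha=0$, and the cocycle condition says that $d\alpha=\del\alpha$ vanishes
when all its arguments lie in the ideal $\fh=\fr\oplus\fg_{0,1}$.

Now $\fg_\C=\fk_\C\oplus\fh$ as $K$-modules. Let $\pi$ be the projection onto $\fh$
and put $\tilde\alpha=\alpha(\pi\,\cdot\,,\dots,\pi\,\cdot\,)$. This form is basic
and agrees with $\alpha$ on $\fh$. Since $\fh$ is closed under brackets,
$d\tilde\alpha$ agrees with $d\alpha$ on $\fh$, so it vanishes there. As
$d\tilde\alpha$ is basic, $d\tilde\alpha=0$.

Finally, $\pi^*$ fixes $\fr^\vee$, whose elements vanish on $\fk_\C$. It changes a
$(0,1)$-form only by a $(1,0)$-form, because $\pi$ is the identity on $\fg_{0,1}$.
Hence $\tilde\alpha\in\alpha+F^{p+1}$, and $\tilde\alpha$ is the required closed
representative.
\end{proof}

\end{document}
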